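# Linearization of Nijenhuis operators and direct sums of left-symmetric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A left-symmetric algebra is non-degenerate if every Nijenhuis operator having it as linear part can be linearized. Bolsinov, Konyaev and Matveev asked whether direct sums preserve non-degeneracy. We show that they do not. We construct algebras of dimensions 18 and 2 that are non-degenerate in the formal, real-analytic and smooth categories, and whose direct sum is degenerate in all three. The proof uses the Frölicher–Nijenhuis complex as a deformation complex. We identify the cohomology group responsible for the failure and prove a direct sum theorem when this group vanishes. We also give conditions under which vanishing of Frölicher–Nijenhuis cohomology implies analytic and smooth linearization. In particular, the diagonal algebra is smoothly non-degenerate in every dimension.

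*Keywords:* Nijenhuis operator, left-symmetric algebra, linearization, Frölicher–Nijenhuis cohomology, deformation complex.

## Introduction

The subject of this paper is the behaviour of the linearization problem for Nijenhuis operators under direct sums.

A field of endomorphisms $L$ of a tangent bundle is a Nijenhuis operator if
$$[LX,LY]=L\big([LX,Y]+[X,LY]-L[X,Y]\big)\tag{1}$$
for all vector fields $X,Y$. If $L$ vanishes at the origin of a vector space $V$, its linear part $R$ also satisfies (1). Winterhalder [Win] showed that the formula $R(x)\xi=\xi\star x$ matches linear Nijenhuis operators with left-symmetric algebras $\mathfrak a=(V,\star)$. These are the algebras whose associator is symmetric in its first two arguments. In analogy with Weinstein's terminology for Poisson structures [Wei], Bolsinov, Konyaev and Matveev [BKM1] call $\mathfrak a$ *non-degenerate* if every Nijenhuis operator $R+O(|x|^2)$ can be turned into $R$ by a change of coordinates. The notion has formal, analytic and smooth versions.

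Few non-degenerate algebras are known. The diagonal algebra, with $R=\operatorname{diag}(x^1,\dots,x^n)$, is formally and analytically non-degenerate [BKM1, Theorem 5.1]. Konyaev [Kon1, Kon2] settled dimension two in the smooth and analytic categories. Recently, Manenti and Scapucci [MS] proved formal and analytic non-degeneracy of the three-dimensional algebras whose characteristic polynomial has independent coefficients. Several of these examples are direct sums. Whether a direct sum of two non-degenerate algebras is always non-degenerate is Problem 71 of [BKM2], and the question is recorded as open in [MS].

Our method comes from the deformation theory of Song, Wang, Zhang and Zhou [SWZZ]. They express the Frölicher–Nijenhuis differential through Chevalley–Eilenberg differentials, and they relate it to vector fields on dg manifolds. They also prove a Poincaré lemma for the diagonal operator, using a contracting homotopy built from interior products. We use all three ideas, adding a spectral parameter $t$ that acts as composition with $L$. The final step of our linearization proof is the method of Euler-like vector fields of Bursztyn, Lima and Meinrenken [BLM, Mei].

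We answer Problem 71 negatively in each of the three categories (Theorem 6.4). The obstruction is the first cohomology of the Lie algebra of a summand with coefficients in polynomials of positive degree. A nonzero class there yields a non-linearizable operator on the sum with a fixed two-dimensional algebra. For algebras with vanishing Frölicher–Nijenhuis cohomology $H^1$ in nonlinear degrees, we prove that this is the only obstruction to formal non-degeneracy of that sum (Theorem 4.4). The main difficulty is to find a non-degenerate algebra carrying such a class, since the class tends to deform that algebra as well.

To reach the analytic and smooth categories we prove a general linearization theorem (Theorem 3.1). Its analytic part does not need the independence of invariants used in [MS]. Its smooth part also applies to the diagonal algebra (Corollary 3.5), a case that appears to be new in dimensions at least three.

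The material is arranged in three parts. Part 1 (Sections 1–2) fixes notation and describes the Frölicher–Nijenhuis complex of a linear operator. Part 2 (Sections 3–4) contains the linearization theorem and the cohomology of direct sums. Part 3 (Sections 5–6) constructs the 18-dimensional algebra and computes its cohomology.

# Part 1. Preliminaries

## 1. Notations

All algebras are real, nonzero and finite-dimensional. Elements of $V$ are regarded as constant vector fields, $E$ is the Euler field, and $\mathcal L$ denotes the Lie derivative. A smooth germ is *flat* if its Taylor series vanishes. We use the following known results.

**(K1) Division** (Weierstrass; Malgrange [Mal]). Let $\chi(x,t)$ be a monic polynomial in $t$ with $\chi(0,t)=t^n$. Every analytic or smooth germ in $(x,t)$ is a multiple of $\chi$ plus a polynomial in $t$ whose coefficients are germs in $x$.

**(K2) Euler-like fields** (Poincaré, Sternberg; see [Mei]). An analytic or smooth vector field $E+O(|x|^2)$ is taken to $E$ by a coordinate change of the same class, tangent to the identity.

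**(K3) Splitting** [BKM1]. A smooth eigenvalue $\lambda$ of a Nijenhuis operator satisfies $L^*d\lambda=\lambda\,d\lambda$. If the spectrum at a point is divided into two disjoint conjugation-invariant sets, then $L$ is locally the direct sum of two corresponding Nijenhuis operators in separate variables.

**(K4) Łojasiewicz inequality** [BCR, Proposition 2.6.4]. Let $\mu\ge0$ be a continuous semialgebraic function on a closed ball. Every continuous semialgebraic function on $\{\mu>0\}$ is $O(\mu^{-m})$ for some $m$.

## 2. The Frölicher–Nijenhuis complex of a left-symmetric algebra

This section rewrites the deformation complex of a linear Nijenhuis operator as a Lie algebra cochain complex.

For a Nijenhuis operator $L$, put
$$X\cdot Y=[LX,Y]-L[X,Y],\qquad [X,Y]_L=[LX,Y]+[X,LY]-L[X,Y].$$
As in [SWZZ], the differential $\delta=[L,-]_{\rm FN}$ on vector-valued forms is
$$(\delta K)(X_0,\dots,X_p)=\sum_i(-1)^iX_i\cdot K(\dots\widehat{X_i}\dots)+\sum_{i<j}(-1)^{i+j}\Big(K([X_i,X_j]_L,\dots)-LK([X_i,X_j],\dots)\Big).\tag{2}$$
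In particular, $\delta Y=-\mathcal L_YL$ for a vector field $Y$. Relation (1) says that $X\cdot(LY)=L(X\cdot Y)$, so $\delta$ commutes with $K\mapsto LK$. Replacing $L$ by $L-t$, with $t$ constant, does not change $\delta$.

Now let $R$ be an operator field on $V$ with linear entries, and set $\xi_t=(R-t)\xi$ for $\xi\in V$. Then
$$[\xi_t,\eta_t]=[R\xi,R\eta]-t[\xi,\eta]_R,$$
and $[\xi,\eta]_R$ is constant. Hence **$R$ is Nijenhuis if and only if the $t$-dependent fields $\xi_t$ form a Lie algebra over $\mathbb R$.** In that case we denote this Lie algebra by $\mathfrak g=(V,[\,,]_R)$. It is the opposite of the commutator algebra of $\mathfrak a$.

Let $P=\bigoplus P_k$ and $M=\bigoplus M_k$ be the polynomial functions and the polynomial vector fields on $V$, graded by the degree of their coefficients. We let $\xi\in\mathfrak g$ act on $P$ by $R\xi$, and on $M$ by $Y\mapsto\xi\cdot Y$. We let $t$ act on $M$ as $R$.

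**Lemma 2.1.** *The map $\sum t^jY_j\mapsto\sum R^jY_j$ induces an isomorphism*
$$M[t]\big/\operatorname{span}_{P[t]}\{\xi_t\}\cong M,$$
*under which $[\xi_t,-]$ becomes $\xi\cdot(-)$. The polynomial Frölicher–Nijenhuis complex of $R$ is $\bigoplus_kC^\bullet(\mathfrak g,M_k)$.*

*Proof.* The kernel of the map is $(R-t)M[t]$, which is the indicated span. The field $[\xi_t,t^jY]$ is sent to $R^j(\xi\cdot Y)=\xi\cdot(R^jY)$. For the last statement, evaluate (2) on constant fields. ∎

**Definition 2.2.** The algebra $\mathfrak a$ satisfies

- *condition* (M) if $H^1(\mathfrak g,M_k)=0$ for all $k\ge2$;
- *condition* (P) if $H^1(\mathfrak g,P_k)=0$ for all $k\ge1$.

We record two standard lemmas. The second uses an argument of Dixmier [Dix].

**Lemma 2.3.** *Let $\mathfrak g=\mathfrak t\ltimes\mathfrak n$, where $\mathfrak t$ is abelian and acts diagonalizably on $\mathfrak n$ and on a $\mathfrak g$-module $N$. If $N^{\mathfrak g}=0$ and every weight-preserving cocycle $\mathfrak n\to N$ is a coboundary, then $H^1(\mathfrak g,N)=0$.*

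*Proof.* Use the exact sequence $H^1(\mathfrak t,N^{\mathfrak n})\to H^1(\mathfrak g,N)\to H^1(\mathfrak n,N)^{\mathfrak t}$. Its first term is $\mathfrak t^*\otimes N^{\mathfrak g}$. ∎

**Lemma 2.4.** *Let $\mathfrak g$ come from a left-symmetric algebra, and let $N$ be a finite-dimensional module. If $H^1(\mathfrak g,N)=0$, then $N^{\mathfrak g}=0$.*

*Proof.* Helmstetter [Hel] proved that $\mathfrak g\neq[\mathfrak g,\mathfrak g]$. Choose an ideal $\mathfrak g'$ of codimension one and $\xi\notin\mathfrak g'$. The cokernel of $\xi$ on $N^{\mathfrak g'}$ is $H^1(\mathfrak g/\mathfrak g',N^{\mathfrak g'})$, which embeds in $H^1(\mathfrak g,N)$. So the cokernel vanishes, and hence so does the kernel $N^{\mathfrak g}$. ∎

# Part 2. Linearization and direct sums

## 3. From cohomology to linearization

The aim of this section is the following theorem.

**Theorem 3.1.** *Let $\mathfrak a$ satisfy condition* (M).

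1. *The algebra $\mathfrak a$ is formally non-degenerate.*
2. *Suppose that for some $\xi\in V$ all eigenvalues of the linear vector field $R\xi$ have positive real part. Then $\mathfrak a$ is analytically non-degenerate.*
3. *Suppose in addition that each $R(x)$ has at most one pair $\lambda,\bar\lambda$ of non-real eigenvalues, counted with multiplicity, and that $d\lambda\ne0$ wherever such a pair occurs. Then $\mathfrak a$ is smoothly non-degenerate.*

Part 1 is the usual induction, as in [BKM1, Proposition 5.3]. The lowest nonlinear term of a Nijenhuis operator with linear part $R$ is a cocycle. By (M) it equals $\delta Y$ for some $Y\in M_k$, and the flow of $Y$ removes it.

For parts 2 and 3, fix an analytic or smooth Nijenhuis operator $L=R+O(|x|^2)$. We look for a vector field $Y=E+O(|x|^2)$ with $\mathcal L_YL=L$. This suffices, because in the coordinates given by (K2) the operator $L$ is then homogeneous of degree one. By part 1, there is a formal solution $\widehat Y$.

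### 3.1. A deformation complex with a parameter

Let $\mathcal O$ and $\mathcal A$ be the rings of germs in $(x,t)$ and in $t$, respectively. Hats will denote formal versions.

Let $\mathfrak D^p$ be the space of $t$-dependent vector fields of degree $p$ on the graded manifold $TV[1]$. Equivalently, these are the $t$-dependent degree $p$ derivations of the algebra of differential forms in $x$. The space $\mathfrak D^p$ is a free $\mathcal O$-module of finite rank.

Each element of $\mathfrak D^p$ is uniquely $\mathcal L_K+i_Z$, where $K$ and $Z$ are vector-valued forms of degrees $p$ and $p+1$. The derivation $Q=\mathcal L_{L-t}$ has square zero. The commutation rules of [KMS, §8] give, for $D=[Q,-]$,
$$D(\mathcal L_K+i_Z)=\mathcal L_{\delta K-(-1)^p(L-t)Z}+i_{\delta Z}.\tag{3}$$
Thus $(\mathfrak D,D)$ is the deformation complex [CM, SWZZ] of the Lie algebroids with anchors $L-t$.

For a formal series $K=\sum t^jK_j$, put $\operatorname{ev}(K)=\sum L^jK_j$. The kernel of ev is the image of $L-t$. Set $\operatorname{ev}(\mathcal L_K+i_Z)=\operatorname{ev}(K)$.

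**Lemma 3.2.** *The map ev is a quasi-isomorphism from $\widehat{\mathfrak D}$ onto the formal Frölicher–Nijenhuis complex of $L$. Moreover, $t^2H^1(\widehat{\mathfrak D})=0$.*

*Proof.* By (3), ev is a surjective chain map. The operator $L-t$ is injective on formal series. So a cocycle $\mathcal L_{(L-t)K}+i_Z$ in the kernel has $Z=(-1)^p\delta K$, and it equals $(-1)^pD(i_K)$. This proves the first claim.

By part 1 and condition (M), the first formal cohomology of $L$ is $H^1(\mathfrak g,M_0)\oplus H^1(\mathfrak g,M_1)$. Multiplication by $t$ raises the degree, which gives the second claim. ∎

The next lemma uses the interior product with $\xi$ as a homotopy.

**Lemma 3.3.** *There are a complex $\mathcal T$ of free $\mathcal A$-modules of finite rank and a surjective $\mathcal A$-linear chain map $\pi:\mathfrak D\to\mathcal T$ with acyclic kernel. The same holds for $\widehat{\mathfrak D}\to\widehat{\mathcal T}$, compatibly with Taylor expansion.*

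*Proof.* Put $h=[i_\xi,-]$ and $\theta=Dh+hD=[[Q,i_\xi],-]$. The map $h$ is $\mathcal O$-linear, and $\theta$ commutes with $D$ and $h$. In a basis of $\mathfrak D$ we have
$$\theta F=v(F)+BF,$$
where $v=(L-t)\xi$ and $B$ is a matrix over $\mathcal O$.

The field $v$ vanishes along a curve $x(t)$, by the implicit function theorem. Let $I$ be the ideal of this curve, and translate $x$ so that $x(t)=0$. We claim that for large $N$ the map $\theta$ is bijective on $I^N\mathfrak D$ and on $I^k\mathfrak D/I^{k+1}\mathfrak D$ for all $k\ge N$.

On such a quotient, an eigenvalue of $\theta$ at $t=0$ is a sum of $k$ eigenvalues of $R\xi$ and one eigenvalue of $B(0)$. It is therefore nonzero for large $k$. This proves the claim for the quotients, and it also settles the formal case.

Let $\varphi_s$ be the flow of $v$, and solve $\partial_s\Psi_s=\Psi_s\,(B\circ\varphi_s)$ with $\Psi_0=1$. Choose a Euclidean norm and constants $c,C>0$ such that, near the origin, the symmetric part of $dv$ is at least $2c$ and $\|B\|\le C/2$. For $s\le0$, each derivative in $(x,t)$ of $\varphi_s$ is $O(e^{cs})$, and each derivative of $\Psi_s$ is $O(e^{-Cs})$. These bounds follow by induction on the order from the differentiated equations and variation of constants.

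If $Nc>C$ and $G\in I^N\mathfrak D$, the integral
$$F=\int_{-\infty}^0\Psi_s\,(G\circ\varphi_s)\,ds$$
therefore converges with all derivatives. In the analytic case it also converges on a complex neighbourhood. Since $\partial_s\big(\Psi_s(F\circ\varphi_s)\big)=\Psi_s\big((\theta F)\circ\varphi_s\big)$, this integral is the unique solution of $\theta F=G$ in $I^N\mathfrak D$. The claim follows.

The module $\mathfrak D/I^N\mathfrak D$ is free of finite rank over $\mathcal A$. Let $\mathcal T$ be the image of the spectral projection of $\theta$ onto the eigenvalues that vanish at $t=0$, and let $\pi:\mathfrak D\to\mathcal T$ be the resulting map. By the claim, replacing $N$ by $N+1$ does not change $\mathcal T$ or $\pi$.

We have $D(I^{N+1}\mathfrak D)\subset I^N\mathfrak D$, and $D$ commutes with $\theta$. Hence $D$ descends to $\mathcal T$. The kernel of $\pi$ is stable under $h$, and $\theta$ is bijective on it. Each cocycle $z$ in this kernel is thus $Dh\theta^{-1}z$. All steps commute with Taylor expansion. ∎

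**Proposition 3.4.** *There are a vector field $Y=E+O(|x|^2)$ and a matrix $Z(x,t)$ over $\mathcal O$ such that*
$$\mathcal L_YL-L=(L-t)Z.\tag{4}$$

*Proof.* Consider the cocycle $z=-\mathcal L_L\in\mathfrak D^1$. Formally, $D\mathcal L_{\widehat Y}=z$. We first find $\beta\in\mathcal T^0$ with $D\beta=\pi z$ whose Taylor series is congruent to $\pi\mathcal L_{\widehat Y}$ modulo $t^2$.

In the analytic case, put $D:\mathcal T^0\to\mathcal T^1$ in Smith normal form over $\mathbb R\{t\}$. The components of the formal solution that are determined by the equation converge. The remaining components can be truncated.

In the smooth case, Borel's lemma reduces the task to showing that a flat cocycle in $\mathcal T^1$ is the coboundary of a flat element. The ring $\mathcal A[t^{-1}]$ is local. Its maximal ideal consists of the flat germs, and its residue field is $\mathbb R((t))$. By Lemmas 3.2 and 3.3, the complex $\mathcal T$ is exact in degree one over this field.

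Choose coboundaries that form a basis of the image of $D$ over the field, and complete them to a basis of $\mathcal T^1[t^{-1}]$. On the span of the added vectors, $D$ is injective modulo the maximal ideal, hence injective. So every cocycle is a combination of the chosen coboundaries, and its coefficients are flat if the cocycle is flat. This gives $\beta$.

Since $\ker\pi$ is acyclic, $\beta$ lifts to $b\in\mathfrak D^0$ with $Db=z$. The formal cocycle $b-\mathcal L_{\widehat Y}$ projects to $t^2$ times a cocycle of $\widehat{\mathcal T}$. It therefore lies in $t^2\widehat{\mathfrak D}^0+D\widehat{\mathfrak D}^{-1}$. It follows that $\operatorname{ev}(b)=\widehat Y+O(|x|^2)$.

Write $b=\mathcal L_{Y_1}+i_{Z_1}$. Apply (K1) with $\chi=\det(t-L)$, using that $\chi\cdot\mathrm{Id}$ and $t^j-L^j$ are divisible by $L-t$. We obtain $Y_1=Y+(L-t)Y_2$ with $Y$ independent of $t$. The Taylor series of $Y$ is $\operatorname{ev}(b)$. By (3), equation (4) holds with $Z=\delta Y_2-Z_1$. ∎

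### 3.2. The analytic and smooth categories

*Proof of Theorem 3.1(2).* Applying ev to (4) shows that $\mathcal L_YL-L$ has zero Taylor series. Being analytic, it vanishes. ∎

*Proof of Theorem 3.1(3).* By (K2) we may assume that $Y=E$. As above, $K=\mathcal L_EL-L$ is flat at the origin, and hence so is $Z$.

**Step 1: comparison of $L$ with $R$.** Put $f(s)=(L(sx)-st)/s$. Then $f(0)=R(x)-t$, and (4) gives $f'(s)=f(s)Z(sx,st)/s$. The coefficient in this linear equation is smooth. Therefore $L-t=(R-t)(1+F)$ for a smooth matrix $F(x,t)$, that is,
$$\Delta:=L-R=(R-t)F.\tag{5}$$

Take $x$ so small that the real parts of all eigenvalues of $R(x)$ and $L(x)$ lie in the interval where (4) and (5) hold. The rational function $(R-t)^{-1}\Delta$ then has no real poles. So $\Delta(x)$ takes values in the sum $\mathcal E_x$ of the non-real eigenspaces of $R(x)$. In particular, $\Delta=0$ outside the open set $U$ on which $R$ has a non-real eigenvalue.

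**Step 2: estimates.** On $U$, let $\lambda_0$ be the eigenvalue of $R$ with $\mu=\operatorname{Im}\lambda_0>0$. Extend $\mu$ by zero. Call a smooth function on $U$ *moderate* if each of its derivatives is $O(\mu^{-m})$ for some $m$. Call it *negligible* if each derivative is $O(\mu^m)$ for all $m$.

A negligible function extends by zero to a smooth function that is flat outside $U$. Indeed, multiply it by $\psi(\mu/\varepsilon)$, where $\psi=0$ near $0$ and $\psi=1$ on $[1,\infty)$. These products are smooth and converge with all derivatives as $\varepsilon\to0$, because $\mu$ is moderate by (K4).

Let $\Pi$ be the spectral projection for $\lambda_0$. By (K3) and the hypothesis, there is a unique eigenvector field $e_0$ for $\lambda_0$ with $d\lambda_0(e_0)=1$. The objects $\lambda_0,\Pi,e_0$ are semialgebraic, so they are moderate by (K4).

Equation (5) gives $\Pi\Delta/(\lambda_0-t)=\Pi F$. Differentiating $N$ times in $t$ and setting $t=\operatorname{Re}\lambda_0$, we get
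$$\Pi\Delta=\frac{(i\mu)^{N+1}}{N!}\,\Pi\,(\partial_t^NF)(x,\operatorname{Re}\lambda_0).$$
Since $N$ is arbitrary, $\Delta=2\operatorname{Re}(\Pi\Delta)$ is negligible. Hence $K=\mathcal L_E\Delta-\Delta$ is negligible on $U$ and zero outside $U$.

The plane field $\mathcal E$ is $L$-invariant, and the operator induced by $L$ on $TV/\mathcal E$ has real spectrum. In the frame $e_0,\bar e_0$, the restriction $L|_{\mathcal E}$ is $\operatorname{diag}(\lambda_0,\bar\lambda_0)$ plus a negligible matrix. We also have $\mu=O(|x|)$. After shrinking the neighbourhood, the quadratic formula therefore gives a simple non-real eigenvalue $\lambda$ of $L$ and an eigenvector field $e$ with $d\lambda(e)=1$. Both $\lambda-\lambda_0$ and $e-e_0$ are negligible.

Applying the pole argument of Step 1 to (4) shows that $K$ takes values in $\mathcal E$.

**Step 3: removing $K$.** Put $g=d\lambda(Ke)$ and $Y'=ge+\bar g\bar e$. Up to sign, this is the homotopy in the Poincaré lemma of [SWZZ], applied to the eigenvalues $\lambda,\bar\lambda$. The field $Y'$ is negligible, so it extends smoothly by zero.

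By (K3), near any point of $U$ there are coordinates $(\lambda,\bar\lambda,\zeta)$ in which
$$L=\lambda\,d\lambda\otimes\partial_\lambda+\bar\lambda\,d\bar\lambda\otimes\partial_{\bar\lambda}+L''(\zeta),\qquad e=\partial_\lambda.$$
In these coordinates,
$$\delta(g\partial_\lambda)=\big((L^*-\lambda)dg-g\,d\lambda\big)\otimes\partial_\lambda.$$
So $K'=K+\delta Y'$ is a real cocycle with values in $\mathcal E$, and $d\lambda(K'\partial_\lambda)=0$.

For any other coordinate field $X$, formula (2) shows that the $\partial_\lambda$-component of $(\delta K')(\partial_\lambda,X)$ is $-d\lambda(K'X)$. Thus $d\lambda\circ K'=0$, and so $K'=0$.

We conclude that $\mathcal L_{E-Y'}L=L$ both on $U$ and outside $U$. Since $0\notin U$, the field $Y'$ is flat at the origin. So $E-Y'$ is the required vector field. ∎

**Corollary 3.5.** *The diagonal algebra is smoothly non-degenerate in every dimension.*

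*Proof.* The Poincaré lemma of [SWZZ] says that the Frölicher–Nijenhuis complex of $\operatorname{diag}(x^1,\dots,x^n)$ is exact. Taking homogeneous Taylor components gives (M). The spectrum is real, and $\xi=\sum\partial_{x^i}$ has $R\xi=E$. ∎

## 4. Cohomology of direct sums

We now show that condition (P) governs direct sums. Let $\mathfrak b$ be the two-dimensional algebra with
$$R_{\mathfrak b}=d\tau\otimes(\sigma\partial_\sigma+\tau\partial_\tau).$$
This is the algebra $\mathfrak b_{1,1}$ of [Kon1], where its smooth and analytic non-degeneracy is proved.

**Lemma 4.1.** *The algebra $\mathfrak b$ satisfies* (M) *and* (P). *It is non-degenerate in all three categories.*

*Proof.* Its Lie algebra is spanned by $X_1=\sigma\partial_\sigma+(\tau-t)\partial_\tau$ and $X_2=-t\partial_\sigma$, with $[X_1,X_2]=-X_2$. We apply Lemma 2.3 with $\mathfrak t=\mathbb RX_1$.

On $P_k$ the only weight is $k$, which gives (P). For $k\ge2$, Lemma 2.1 shows that the subspaces of $M_k$ of weights $0$ and $-1$ are spanned by $t^{k-1}\sigma\partial_\tau$ and $t^k\partial_\tau$, respectively. The second vector is nonzero in $M_k$, and $X_2$ maps the first to its negative. This gives (M).

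The spectrum is real and $R_{\mathfrak b}\partial_\tau=E$, so Theorem 3.1 applies. ∎

**Proposition 4.2.** *Let $\alpha\in C^1(\mathfrak g,P_k)$, with $k\ge1$, be a cocycle that is not a coboundary. Regard it as a 1-form on $V$. Then*
$$L=(R\oplus R_{\mathfrak b})+\alpha\otimes\sigma\partial_\sigma$$
*is a Nijenhuis operator that is not formally linearizable. Hence $\mathfrak a\oplus\mathfrak b$ is degenerate in all three categories.*

*Proof.* For $\xi,\eta\in V$, we compute
$$[L\xi,L\eta]-L[\xi,\eta]_L=\Big((R\xi)\alpha(\eta)-(R\eta)\alpha(\xi)-\alpha([\xi,\eta]_R)\Big)\sigma\partial_\sigma=0.$$
On pairs of constant fields involving $\partial_\sigma$ or $\partial_\tau$, both sides of (1) vanish. So $L$ is Nijenhuis.

Suppose that $L$ has a formal linearization. After composing it with an automorphism of the linear part, we may assume that it is tangent to the identity. If its lowest nonlinear term has degree at most $k$, that term is a symmetry of $R\oplus R_{\mathfrak b}$, and we remove it by composing with its flow. In degree $k+1$ we then obtain a vector field $Y$ with $\delta Y=\alpha\otimes\sigma\partial_\sigma$, where $\delta$ belongs to $R\oplus R_{\mathfrak b}$.

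Evaluating on $\xi\in V$ and taking components gives
$$\big((R-\tau)\xi\big)Y^\tau=0,\qquad (R\xi)Y^\sigma-\sigma\,\xi Y^\tau=\sigma\alpha(\xi).$$
The operator $R-\tau$ is generically invertible, so $\xi Y^\tau=0$ for all $\xi\in V$. The coefficient $f\in P_k$ of $\sigma^1\tau^0$ in $Y^\sigma$ then satisfies $(R\xi)f=\alpha(\xi)$. This contradicts the choice of $\alpha$. ∎

**Proposition 4.3.** *If $\mathfrak a_1$ and $\mathfrak a_2$ both satisfy* (M) *and* (P), *then so does $\mathfrak a_1\oplus\mathfrak a_2$.*

*Proof.* Superscripts indicate the summand. By Lemma 2.4, for $p=0,1$ the group $H^p(\mathfrak g_i,P^{(i)})$ lies in degree $0$, and $H^p(\mathfrak g_i,M^{(i)})$ lies in degrees at most $1$. The Künneth formula over $\mathbb R$ gives (P) for the sum.

The module $M$ of the sum is $(M^{(1)}\otimes P^{(2)})\oplus(P^{(1)}\otimes M^{(2)})$. By symmetry it suffices to treat the first summand. There, $\xi\in\mathfrak g_2$ acts by
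$$Y\otimes f\mapsto Y\otimes(R_2\xi)f-R_1Y\otimes\xi f.$$
Its cochain complex is therefore
$$C^\bullet(\mathfrak g_1,M^{(1)})\otimes_{\mathbb R[t]}\mathcal B,\qquad \mathcal B=C^\bullet(\mathfrak g_2,P^{(2)}[t]),$$
where $\xi$ acts on $P^{(2)}[t]$ as $\xi_t$.

Grade $\mathcal B$ by total degree in $(x,t)$. For $q=0,1$, the group $H^q(\mathcal B/t\mathcal B)=H^q(\mathfrak g_2,P^{(2)})$ lies in degree $0$, where $\mathcal B$ and $\mathcal B/t\mathcal B$ coincide. So $H^q(\mathcal B)\to H^q(\mathcal B/t\mathcal B)$ is surjective for $q=0,1$.

The long exact sequence now shows that $t$ is injective on $H^q(\mathcal B)$ for $q\le2$. These graded modules are thus torsion-free. It also shows that $H^0(\mathcal B)$ and $H^1(\mathcal B)$ are generated in degree $0$, so they are free.

In the Künneth formula over $\mathbb R[t]$, the Tor terms contributing to $H^1$ vanish. Hence $H^1$ is a sum of copies of $H^1(\mathfrak g_1,M^{(1)})$ and $H^0(\mathfrak g_1,M^{(1)})$, without shift of degree. This proves (M). ∎

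Combining the three statements above with Theorem 3.1(1), we obtain the main result of this section.

**Theorem 4.4.** *For an algebra $\mathfrak a$ satisfying* (M), *the following are equivalent:*

1. *$\mathfrak a$ satisfies* (P);
2. *$\mathfrak a\oplus\mathfrak b$ is formally non-degenerate;*
3. *$\mathfrak a\oplus\mathfrak a'$ is formally non-degenerate for every $\mathfrak a'$ satisfying* (M) *and* (P).

# Part 3. A degenerate sum of non-degenerate algebras

## 5. An algebra of dimension 18

In this section we build an algebra that fails (P) and satisfies the extra hypotheses in parts 2 and 3 of Theorem 3.1. Condition (M) is left to Section 6.

Let $V$ have coordinates
$$z_i,\quad y_j,\quad w_{ij}\quad(i,j\in\{1,2\}),\qquad s_1,\dots,s_9,\qquad u.$$
Define four linear vector fields:
$$\begin{aligned}
N_{11}&=z_1\partial_{w_{11}}+2w_{11}\partial_{y_1},\\
N_{12}&=z_1\partial_{w_{12}}+2w_{12}\partial_{y_2}+z_2\partial_{s_1}+s_1\partial_{s_2}+s_6\partial_{s_5},\\
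N_{21}&=z_2\partial_{w_{21}}+2w_{21}\partial_{y_1}+s_3\partial_{s_2}+s_6\partial_{s_7}+s_7\partial_{s_8},\\
N_{22}&=z_2\partial_{w_{22}}+2w_{22}\partial_{y_2}+s_3\partial_{s_4}+s_4\partial_{s_5}+s_9\partial_{s_8}.
\end{aligned}$$
The composite of any two different ones kills all linear functions, so they commute. Writing $v\xrightarrow{ij}v'$ for $N_{ij}v=v'$, we see that the coordinates $s_m$ form a chain:
$$z_2\xleftarrow{12}s_1\xleftarrow{12}s_2\xrightarrow{21}s_3\xleftarrow{22}s_4\xleftarrow{22}s_5\xrightarrow{12}s_6\xleftarrow{21}s_7\xleftarrow{21}s_8\xrightarrow{22}s_9.\tag{6}$$

Let $\mathfrak t=\mathbb R^4$, with coordinates $a_1,a_2,b_1,b_2$, and put $\rho_{ij}=a_j-b_i$. Note that $\rho_{22}=-\rho_{11}+\rho_{12}+\rho_{21}$. Give $u$ the weight $-\rho_{11}$. Give every other coordinate the weight $2b_1+p\rho_{11}+q\rho_{12}+r\rho_{21}$, according to the following tables.

| | $z_1$ | $w_{11}$ | $y_1$ | $w_{12}$ | $y_2$ | $z_2$ | $w_{21}$ | $w_{22}$ |
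|---|---|---|---|---|---|---|---|---|
| $p$ | 0 | 1 | 2 | 0 | 0 | 2 | 2 | 1 |
| $q$ | 0 | 0 | 0 | 1 | 2 | 0 | 0 | 1 |
| $r$ | 0 | 0 | 0 | 0 | 0 | −2 | −1 | −1 |

| | $s_1$ | $s_2$ | $s_3$ | $s_4$ | $s_5$ | $s_6$ | $s_7$ | $s_8$ | $s_9$ |
|---|---|---|---|---|---|---|---|---|---|
| $p$ | 2 | 2 | 2 | 1 | 0 | 0 | 0 | 0 | 1 |
| $q$ | 1 | 2 | 2 | 3 | 4 | 3 | 3 | 3 | 2 |
| $r$ | −2 | −2 | −3 | −2 | −1 | −1 | 0 | 1 | 0 |

Thus $z_i,y_j,w_{ij}$ have weights $2b_i,\ 2a_j,\ a_j+b_i$. The monomial $us_9$ has the same weight as $y_2$.

For $h\in\mathfrak t$, put $H_h=\sum_v\operatorname{wt}(v)(h)\,v\partial_v$. A field $f\partial_v$, with $f$ a monomial, has weight $\operatorname{wt}(f)-\operatorname{wt}(v)$. In particular, $N_{ij}$ has weight $-\rho_{ij}$.

Let $x_0$ be the point with $z_i=y_j=1$ and all other coordinates zero. Let $\mathfrak g$ be the span of the following 18 fields, which depend on $t$:

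- the four-dimensional space of fields $H_h$, and the four fields $N_{ij}$, all evaluated at $x-tx_0$;
- the fields $W_m=-t\partial_{s_m}$ for $1\le m\le8$;
- the fields $W_9=-t\partial_{s_9}+u\partial_{y_2}$ and $W_u=-t\partial_u+s_9\partial_{y_2}$.

All ten fields $W$ commute and are weight vectors. We have $[N_{ij},W_u]=0$. Also, $[N_{ij},W_m]=-\sum W_{m'}$, summed over the terms $s_m\partial_{s_{m'}}$ of $N_{ij}$; here always $m'\le8$. Hence $\mathfrak g=\mathfrak t\ltimes\mathfrak n$ is a Lie algebra, where $\mathfrak n$ is spanned by the $N$'s and $W$'s.

Write each $X\in\mathfrak g$ as $X^{\rm lin}-t\overline X$, with $X^{\rm lin}$ linear and $\overline X$ constant. Then
$$\overline{H_h}=\sum_j2a_j\partial_{y_j}+\sum_i2b_i\partial_{z_i},\qquad \overline{W_m}=\partial_{s_m},\qquad\overline{W_u}=\partial_u.$$
Moreover, $\overline{N_{12}}=\partial_{w_{12}}+\partial_{s_1}$, and $\overline{N_{ij}}=\partial_{w_{ij}}$ for the other three pairs. So $X\mapsto\overline X$ is bijective.

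**Definition 5.1.** Define $R$ by $R\overline X=X^{\rm lin}$. It is Nijenhuis by the criterion of Section 2. From now on, $\mathfrak a$ denotes the corresponding left-symmetric algebra.

Let $V_0$ be the space with coordinates $z_i,y_j,w_{ij}$. Let $\mathfrak g_0$ be the Lie algebra of linear fields on $V_0$ obtained by projecting the $H_h$ and $N_{ij}$. It acts on a homogeneous cone in the sense of Vinberg [Vin].

Over $\mathbb R[t^{\pm1}]$ we will use the coordinates
$$z_i-t,\qquad y_1-t,\qquad y_2-t+us_9/t,\qquad w_{ij},\qquad s_m,\qquad u.\tag{7}$$
In these coordinates, each $W$ is $-t$ times a coordinate field. The fields $H_h$ and $N_{ij}$ are given by their original linear formulas, because $us_9$ has the weight of $y_2$ and is killed by every $N_{ij}$.

**Proposition 5.2.** *The algebra $\mathfrak a$ does not satisfy* (P).

*Proof.* The form $\alpha=u\,dw_{11}$ takes the value $u$ on $\overline{N_{11}}$ and vanishes on the other basis vectors. The function $u$ is killed by $\mathfrak n$ and has the same weight as $N_{11}$. Moreover, $[\mathfrak n,\mathfrak n]$ lies in the span of the $W$'s. So $\alpha$ is a cocycle in $C^1(\mathfrak g,P_1)$. It is not a coboundary, because $N_{11}P_1=\operatorname{span}(z_1,w_{11})$ does not contain $u$. ∎

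**Proposition 5.3.** *The algebra $\mathfrak a$ satisfies the extra hypotheses in parts 2 and 3 of Theorem 3.1.*

*Proof.* At $h=(2,2,3,2)$ the weight of $u$ is $1$, and the other weights are $6-p-q\ge2$. So we may take $\xi=\overline{H_h}$.

On $V_0$, replace $y_j$ by $\eta_j=y_j-\sum_iw_{ij}^2/z_i$. Then $N_{ij}$ projects to $z_i\partial_{w_{ij}}$. The determinant of a basis of $\mathfrak g_0$ is therefore a constant multiple of $(z_1z_2)^3\eta_1\eta_2$. Using the coordinates (7), we find
$$\det(t-R)=t^{10}(t-z_1)^3(t-z_2)^3f_1f_2,$$
where
$$f_1=t-y_1-\sum_i\frac{w_{i1}^2}{t-z_i},\qquad f_2=t-y_2-\sum_i\frac{w_{i2}^2}{t-z_i}-\frac{us_9}{t}.$$

The function $f_1$ has no non-real zeros, since $\operatorname{Im}f_1/\operatorname{Im}t\ge1$. So the non-real eigenvalues are the non-real roots of the monic quartic $t(t-z_1)(t-z_2)f_2$, with the same multiplicities.

Choose $\{i,i'\}=\{1,2\}$ with $|z_i|\ge|z_{i'}|$. The value of the quartic at $z_i$ is $-w_{i2}^2z_i(z_i-z_{i'})\le0$. It thus has a real root, and at most one pair of non-real roots. For a non-real root $\lambda$ we have $\partial\lambda/\partial y_2=1/f_2'(\lambda)\neq0$. ∎

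## 6. Computation of the cohomology and the counterexample

It remains to prove (M) for $\mathfrak a$. We first show that $H^1(\mathfrak g,M)$ is $t$-torsion, and then use the kernel and cokernel of $t$.

The *level* of a weight is its value at $(\frac12,\frac12,\frac12,\frac12)$. The coordinate $u$ and all $\rho_{ij}$ have level $0$. Every other coordinate has level $1$.

**Lemma 6.1.** *Every element of $H^1(\mathfrak g,M)$ is killed by a power of $t$.*

*Proof.* Let $\nu_0$ be the quotient of the polynomial vector fields on $V_0$ by the polynomial span of $\mathfrak g_0$. By Lemma 2.1 and the coordinates (7),
$$M[t^{-1}]=\mathbb R[t^{\pm1}][s_1,\dots,s_9,u]\otimes\nu_0.$$
The abelian ideal spanned by the $W$'s acts through the partial derivatives in $s_m$ and $u$. Its cohomology is $\mathbb R[t^{\pm1}]\otimes\nu_0$, concentrated in cohomological degree zero. Hence
$$H^1(\mathfrak g,M[t^{-1}])=\mathbb R[t^{\pm1}]\otimes H^1(\mathfrak g_0,\nu_0).$$

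The level $0$ part of $\nu_0$ is $\mathfrak{gl}(V_0)/\mathfrak g_0$. Its zero weight space has the basis $w_{ij}\partial_{w_{ij}}$. Its weight space for $-\rho_{ij}$ is one-dimensional, being spanned by $z_i\partial_{w_{ij}}$ and $w_{ij}\partial_{y_j}$ modulo $N_{ij}$. On $V_0$ we have
$$[N_{ij},w_{ij}\partial_{w_{ij}}]=z_i\partial_{w_{ij}}-2w_{ij}\partial_{y_j},$$
which is nonzero modulo $N_{ij}$. The other three $N$'s commute with $w_{ij}\partial_{w_{ij}}$.

So the differential maps the zero weight space bijectively onto the weight-preserving 1-cochains on the span of the $N_{ij}$. By Lemma 2.3, $H^1(\mathfrak g_0,\nu_0)=0$. ∎

Let $\mathfrak k$ and $\nu$ be the kernel and cokernel of $R:M\to M$. Both are graded $\mathfrak g$-modules.

**Lemma 6.2.** *We have $(\nu_k)^{\mathfrak g}=0$ for $k\ge3$.*

*Proof.* An element $X\in\mathfrak g$ acts on $\nu$ by the bracket with $X^{\rm lin}$. So an invariant element is represented by a field of weight zero.

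The monomial fields of level $0$ and degree $k$ are $u^k\partial_u$ and $u^{k-1}v\partial_{v'}$ with $v,v'\ne u$. The first has nonzero weight. The second has weight zero only if $v$ and $v'$ have the same $(q,r)$ and $p(v)-p(v')=k-1\ge2$. By the tables, the only possibility is $u^2y_1\partial_{z_1}$.

The $\partial_{z_1}$-component of $[N_{11},u^2y_1\partial_{z_1}]$ is $2u^2w_{11}$. For elements of $RM$, this component is divisible by $z_1$. Hence this field is not invariant modulo $RM$. ∎

**Lemma 6.3.** *We have $H^1(\mathfrak g,\mathfrak k_k)=0$ for $k\ge2$.*

*Proof.* **Step 1: the module $\mathfrak k$.** Consider only the components along $z_i,w_{ij},y_1,s_9$. For the linear parts of the $W$'s, these components vanish. For the eight linear fields $H_h,N_{ij}$, they are independent at the point where $z_1=z_2=y_1=s_9=1$ and the other coordinates vanish.

So a polynomial relation among the $X^{\rm lin}$ involves only the $W$'s. Consequently $\mathfrak k$ is the free $P$-module on
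$$\partial_{s_1},\dots,\partial_{s_8},\qquad S=u\partial_u-s_9\partial_{s_9}.$$
The constant fields $\overline{H_h}$ and $\overline{N_{ij}}$ have no components along $u$ or $s_9$, so bracketing with them preserves $\mathfrak k$. Therefore $H_h$ and $N_{ij}$ act on $\mathfrak k$ simply by the bracket with the linear fields.

**Step 2: weights.** The monomial elements of $\mathfrak k_k$ of level $-1$ are $u^k\partial_{s_m}$. Those of level $0$ are $u^{k-1}S$ and $u^{k-1}v\partial_{s_m}$. Here $m\le8$ and $v\ne u$.

For $m\le8$, the pair $(q,r)$ of $s_m$ belongs to no other coordinate. Hence, for $k\ge2$:

- no element has weight $0$, so $(\mathfrak k_k)^{\mathfrak g}=0$;
- no element has the weight $-\operatorname{wt}(s_{m'})$ of $W_{m'}$, for any $m'\le9$, or the weight $\rho_{11}$ of $W_u$;
- the weight $-\rho_{11}$ occurs only for $k=2$, on $uS$ and on the fields $us_m\partial_{s_m}$.

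For the remaining three weights, the pair $(q,r)$ of $v$ is determined by $m$, and then $k-1$ is determined by $p(v)$. The table lists all candidates $v$ for $u^{k-1}v\partial_{s_m}$, each followed by the required value of $k-1$.

| weight | $m=1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|---|---|
| $-\rho_{12}$ | $z_2:0$ | $s_1:0$ | – | $s_2:1$ | $s_6:0$ | – | $y_2:0,\ s_9:1$ | – |
| $-\rho_{21}$ | – | $s_3:0$ | – | – | – | $s_4:1$ | $s_6:0$ | $s_7:0$ |
| $-\rho_{22}$ | – | – | – | $s_3:0$ | $s_4:0$ | $s_2:1$ | – | $y_2:-1,\ s_9:0$ |

Thus a weight-preserving cochain $K:\mathfrak n\to\mathfrak k_k$ is zero for $k\ge3$. For $k=2$, it vanishes on the $W$'s and has the form
$$K(N_{11})=u\Gamma,\qquad \Gamma=\sum_{m=1}^9c_ms_m\partial_{s_m}-c_9u\partial_u,$$
$$K(N_{12})=u(\beta_1s_2\partial_{s_4}+\beta_2s_9\partial_{s_7}),\qquad K(N_{21})=\gamma\,us_4\partial_{s_6},\qquad K(N_{22})=\varepsilon\,us_2\partial_{s_6}.$$

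**Step 3: cocycles.** If $K$ is a cocycle, then $[N,K(N')]=[N',K(N)]$ for any two of the four fields $N_{ij}$.

The field $N_{11}$ commutes with the last three values of $K$. So $\Gamma$ commutes with $N_{12}$, $N_{21}$ and $N_{22}$. The first arrow of (6) then gives $c_1=0$, and each later arrow gives $c_m=c_{m+1}$. Hence $\Gamma=0$.

The pair $N_{12},N_{21}$ gives
$$-\gamma\,s_4\partial_{s_5}=\beta_1s_3\partial_{s_4}-\beta_2s_9\partial_{s_8},$$
so $\beta_1=\beta_2=\gamma=0$. The pair $N_{12},N_{22}$ then gives $\varepsilon(s_1\partial_{s_6}-s_2\partial_{s_5})=0$.

Therefore $K=0$, and Lemma 2.3 applies. ∎

We can now answer Problem 71 of [BKM2].

**Theorem 6.4.** *The 18-dimensional algebra $\mathfrak a$ and the 2-dimensional algebra $\mathfrak b$ are non-degenerate in the formal, real-analytic and smooth categories. Their direct sum is degenerate in each of these categories. Explicitly,*
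$$(R\oplus R_{\mathfrak b})+u\sigma\,dw_{11}\otimes\partial_\sigma$$
*is a Nijenhuis operator on $\mathbb R^{20}$ that is not formally linearizable.*

*Proof.* We first prove (M) for $\mathfrak a$. Suppose that $H^1(\mathfrak g,M_k)\neq0$ for some $k\ge2$. By Lemma 6.1, after increasing $k$ there is a nonzero class $c\in H^1(\mathfrak g,M_k)$ with $tc=0$. Consider the exact sequences
$$0\to\mathfrak k_k\to M_k\to RM_k\to0,\qquad 0\to RM_k\to M_{k+1}\to\nu_{k+1}\to0.$$
By Lemma 6.3, the map $H^1(\mathfrak g,M_k)\to H^1(\mathfrak g,RM_k)$ is injective. By Lemma 6.2, so is the map $H^1(\mathfrak g,RM_k)\to H^1(\mathfrak g,M_{k+1})$. Their composite is multiplication by $t$, which contradicts $tc=0$.

So $\mathfrak a$ satisfies (M). By Proposition 5.3 and Theorem 3.1, it is non-degenerate in all three categories. The same holds for $\mathfrak b$, by Lemma 4.1. The statements about the sum follow from Propositions 4.2 and 5.2. ∎

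**Remark 6.5.** The chain (6) prevents the cocycle $\alpha=u\,dw_{11}$ from deforming $\mathfrak a$ itself. Without the chain, $S$ would be a symmetry of $R$, and $\alpha\otimes S$ would be a quadratic cocycle. The chain breaks this symmetry without using $N_{11}$, as Step 3 of Lemma 6.3 shows. The summand $\mathfrak b$ then supplies the replacement $\sigma\partial_\sigma$. We do not claim that dimension 20 is minimal.
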